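\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Real}{\operatorname{Re}}

\title[A many-body gap theorem]{An eigenvalue gap theorem for convex many-body operators, uniform in the number of particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{secnumdepth}{1}
\setcounter{section}{-1}

\section{\bf Introduction}

Andrews and Clutterbuck [AC] proved that a Schr\"odinger operator with convex potential on a convex domain $\Omega$ has Dirichlet gap at least $3\pi^2/\operatorname{diam}(\Omega)^2$. Wolfson [W] asked how large a class of elliptic operators admits a gap estimate. He obtained one, depending on the principal eigenfunction, for drifts whose curl vanishes at the boundary.

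These estimates degenerate for large systems. If $N$ particles are each confined to a convex set of diameter $D$, the configuration space has diameter $D\sqrt N$, and [AC] gives $3\pi^2/(ND^2)$. No better bound holds for all convex potentials (see [NS]). Without interaction, however, the gap is at least $3\pi^2/D^2$ for every $N$. We prove that a gap independent of $N$ survives \emph{every} convex interaction of bounded strength per particle. The interaction need not be small, smooth or local, and the operator need not be symmetric.

Let $\Omega=\Omega_1\times\dots\times\Omega_N\subset\R^n$, where each $\Omega_j\subset\R^{n_j}$ is open and convex, with diameter at most $D$. Write $x=(x_1,\dots,x_N)$. We study the Dirichlet problem $Lu=-\lambda u$ for
\begin{equation}\label{L}
Lu=\Delta u-B\cdot\nabla u-cu,\qquad B(x)=Ax+b,\qquad c(x)=W(x)+\sum_{j=1}^NV_j(x_j).
\end{equation}
Here $A$ is any real $n\times n$ matrix, with operator norm $\|A\|$. The functions $V_j$ and $W$ are convex and continuous on $\bar\Omega_j$ and $\bar\Omega$. Nothing more is asked of the $V_j$. The strength of $W$ is measured by two numbers $\omega,M\ge0$. We assume that for each $j$ there is $G_j\in C(\bar\Omega)$ such that
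\begin{equation}\label{H}
0\le G_j\le M,\qquad W-G_j-\omega^2|x_j|^2\ \text{ is concave in the variable }x_j .
\end{equation}
For instance, \eqref{H} holds with $M=0$ if the diagonal blocks of the Hessian satisfy $\nabla_j^2W\le2\omega^2I$. Let $\lambda_0$ be the principal eigenvalue and $u_0>0$ its eigenfunction.

\begin{thm}\label{main}
Under these assumptions every eigenvalue $\lambda\neq\lambda_0$ satisfies
$$
\Real\lambda-\lambda_0\ \ge\ \gamma:=\frac1{35D^2}\exp\Big(-\frac{\omega D^2}8-\frac{D\sqrt M}2-\|A\|D^2\Big).
$$
If $A=0$, then in addition $\log u_0^2+\frac\gamma2|x|^2$ is concave on $\Omega$.
\end{thm}

The constant $\gamma$ does not depend on $N$, on the dimensions $n_j$, on the shapes of the $\Omega_j$, or on the $V_j$. Taking $\omega=0$ and $G_j=W-\min_{x_j}W$ gives the simplest case.

\begin{cor}\label{cor}
Suppose that moving any one particle changes the convex function $W$ by at most $M$. Then the Dirichlet gap of $-\Delta+W+\sum_jV_j$ on $\Omega$ is at least $e^{-D\sqrt M/2}/(35D^2)$.
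\end{cor}

The exponential is necessary, and the coefficient $\frac18$ is optimal.

\begin{thm}\label{sharp}
Let $\omega D^2\ge44$ and $N=\lceil e^{\omega D^2/8}\rceil$. On $(-\frac D2,\frac D2)^N$ let $W=\omega^2\sum_j(x_j-\bar x)^2$, where $\bar x$ is the mean of the $x_j$. Then $W$ is convex, \eqref{H} holds with $M=0$, and the gap of $-\Delta+W$ is at most $60\,\omega^2D^2e^{-\omega D^2/8}$.
\end{thm}

The closest result we know is Klartag's dimension-free logarithmic Sobolev inequality for log-concave measures on the cube whose potential has bounded pure second derivatives [K]. Theorem \ref{main} is a counterpart for ground states. Klartag's hypothesis fails for $u_0^2\,dx$, since $\nabla^2\log u_0$ is unbounded.

Volume-independent gaps were previously available in three main settings:
\begin{itemize}
\item uniformly convex potentials [BL];
\item weak coupling, by perturbation theory (see [DFP] and its references);
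\item scalar ferromagnets, by monotonicity and correlation inequalities. Mass generation for the free field between two walls is studied in [BEF] and [DL].
\end{itemize}
Theorem \ref{main} assumes none of these structures. It also permits any constant curl, whereas the hypothesis of [W] forces a constant curl to vanish.

\section{\bf The method}

We linearize the diffusion conditioned to remain in $\Omega$. Along its Jacobi field $\xi$ there is a decreasing quadratic form, whose rate of decrease controls $\dot\xi+A\xi$ and the curvature of the walls in the direction $\xi$. This is the stochastic control approach to log-concavity, which goes back to Borell [B].

The new step is a lower bound for that rate, obtained one particle at a time. If the rate were very small, the $j$-th particle could be pushed in the direction $\xi_j$ without feeling the wall. An exponential tilt would then carry it out of $\Omega_j$. This section contains the two lemmas that make the argument quantitative.

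Let $\beta$ be a standard Brownian motion in $\R^n$, and let $P_x$ be the law on $C([0,T];\R^n)$ of
$$dX=-B(X)\,dt+\sqrt2\,d\beta,\qquad X_0=x.$$
We use two facts about relative entropy ([F], [Le]). They are stated there for Wiener measure, of which $P_x$ is an adapted affine image with adapted inverse.
\begin{itemize}
\item[(E1)] If a process started at $x$ satisfies $dX=(\alpha-B(X))\,dt+\sqrt2\,d\beta$ with $\alpha$ adapted, then its law $\nu$ satisfies $\Ent(\nu|P_x)\le\frac14\E\int_0^T|\alpha|^2$.
\item[(E2)] If $\Ent(\nu|P_x)<\infty$, then under $\nu$ the coordinate process has such a representation, for which equality holds.
\end{itemize}
The first lemma is a Cram\'er--Rao inequality on path space.

\begin{lem}\label{CR}
Let $F$ and $H$ be $C^2$ functionals on $C([0,T];\R^n)$ with bounded first and second derivatives. Suppose that $F$ is bounded and $H$ is bounded below. Let $\nu$ be the probability measure proportional to $e^{-H}P_x$. Let $\zeta$ be an adapted process with $\zeta(0)=0$ and bounded time derivative. Then
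$$
\big(\E_\nu F'(X)\zeta\big)^2\le\Var_\nu(F)\,\mathcal Q,\qquad
\mathcal Q=\E_\nu\Big[\frac12\int_0^T|\dot\zeta+A\zeta|^2+H''(X)(\zeta,\zeta)\Big].
$$
\end{lem}

\begin{proof}
Let $\alpha$ be given by (E2). The process $X+s\zeta$ has the form in (E1), with $\alpha$ replaced by $\alpha+s(\dot\zeta+A\zeta)$. Put $\Lambda(\varepsilon)=\log\E_\nu e^{\varepsilon F}$. Apply the Gibbs variational inequality to $H-\varepsilon F$ and the law of $X+s\zeta$, and subtract the corresponding equality for $H$ and $\nu$. This gives
\begin{align*}
-\Lambda(\varepsilon)\le{}&\E_\nu\big[H(X+s\zeta)-H(X)-\varepsilon F(X+s\zeta)\big]\\
&+\frac14\E_\nu\int_0^T\big(|\alpha+s(\dot\zeta+A\zeta)|^2-|\alpha|^2\big).
\end{align*}
Add the same inequality for $(-\varepsilon,-s)$, put $s=k\varepsilon$, divide by $\varepsilon^2$ and let $\varepsilon\to0$. We obtain
$$-\Var_\nu(F)\le k^2\mathcal Q-2k\,\E_\nu F'(X)\zeta$$
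for every real $k$, which implies the claim.
\end{proof}

\begin{lem}\label{ode}
Let $R,Q>0$ and $p_0\ge0$. Let $\varphi\in C^2[0,\infty)$ satisfy $\varphi(0)=0$ and $0\le\varphi'\le R$, and put $p(h)=p_0e^{(hR-\varphi(h))/2}$. Suppose that
$$Q\varphi''(h)\ge1-7p(h)\qquad\text{whenever } h\le8RQ\text{ and }p(h)\le\tfrac18 .$$
Then $p_0\ge\frac1{20}e^{-QR^2/4}$.
\end{lem}

\begin{proof}
We may assume $p_0<\frac18$. If $p<\frac18$ throughout $[0,8RQ]$, then $\varphi'$ increases by more than $R$, which is impossible. So $p_0>0$, and there is a first $h_1\le8RQ$ with $p(h_1)=\frac18$. Let $y=R-\varphi'\in[0,R]$. On $[0,h_1]$,
$$(\log p-7p)'=\tfrac12(1-7p)\,y\le\tfrac12Qy\varphi''=-\tfrac14Q(y^2)'.$$
Hence $\log\frac1{8p_0}-\frac78\le\frac14QR^2$. Finally, $8e^{7/8}<20$.
\end{proof}

\section{\bf The gap theorem for many-body operators}

We use the following standard facts. On $C_0(\Omega)$ the operator $L$ generates a compact, positivity improving semigroup, given by the Feynman--Kac formula. Its resolvent is meromorphic, with poles at the eigenvalues. By the Krein--Rutman theorem, $\lambda_0$ is real and simple, and $e^{\lambda_0t}e^{tL}$ converges in norm to a positive projection onto the span of $u_0$.

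We may assume that $W$, $V_j$ and $G_j$ are smooth on the whole space, with bounded derivatives of every positive order, that $W$ and the $V_j$ are convex, and that
\begin{equation}\label{smooth}
0\le G_j\le M\ \text{ on }\R^n,\qquad\nabla_j^2(W-G_j)\le2\omega^2I\ \text{ on }\bar\Omega .
\end{equation}
To arrange this, compose all the functions with a homothety of ratio slightly less than $1$, centered in $\Omega$. The hypotheses then hold in a neighborhood of $\bar\Omega$. From a smaller neighborhood, extend $W$ and the $V_j$ as Lipschitz convex functions, and the $G_j$ by zero. Then mollify with a common kernel. This changes $c$ arbitrarily little in $C(\bar\Omega)$. Isolated eigenvalues and their spectral projections are continuous under bounded perturbations, so both conclusions of Theorem \ref{main} pass to the limit.

Fix $R>D/2$; at the end we let $R\downarrow D/2$. Define $\tau$ and $\sigma$ by
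\begin{equation}\label{const}
\begin{gathered}
\frac1\tau=4\|A\|+\frac4{R^2}+\frac{2\sqrt M}R,\\
\sigma=\frac1{70R^2}\exp\Big(-\frac{\omega R^2}2-R\sqrt M-4\|A\|R^2\Big).
\end{gathered}
\end{equation}
Thus $\|A\|\tau\le\frac14$, and $\sigma/2\to\gamma$ as $R\downarrow D/2$.

\subsection{The conditioned diffusion and its Jacobi field}

Choose smooth convex functions $\pi_j\ge0$ on $\R^{n_j}$, with bounded derivatives of every positive order, that vanish exactly on $\bar\Omega_j$. One may take $\pi_j=\sum_i2^{-i}\psi(\ell_i)$. Here $\bar\Omega_j=\bigcap_i\{\ell_i\le0\}$ with $\ell_i$ affine of unit gradient, and $\psi$ is smooth, convex, eventually linear, and zero exactly on $(-\infty,0]$. For large $K$ put
$$U_j=V_j+K\pi_j,\qquad c_K=W+\sum_jU_j,\qquad v_K(t,x)=\E_{P_x}e^{-\int_0^tc_K(X)}.$$
The function $c_K$ is convex and bounded below.

Fix $T>4\tau$, and let $\mu_x$ be the probability measure proportional to $e^{-\int_0^Tc_K(X)}P_x$. From now on $\E$ denotes expectation under $\mu_x$.

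Since $\Omega$ is convex, $P_x$-almost every path that touches $\partial\Omega$ leaves $\bar\Omega$. So for $x\in\Omega$, as $K\to\infty$, $v_K(t,x)$ decreases to $v(t,x)=e^{tL}1(x)$. By Dini's theorem,
\begin{equation}\label{exit}
\mu_x(X\text{ leaves }\bar\Omega\text{ during }[0,T])=1-\frac{v(T,x)}{v_K(T,x)}\longrightarrow0,
\end{equation}
locally uniformly in $x\in\Omega$.

Let $\Phi(t,x)=-\log v_K(T-t,x)$ and $S=2\nabla^2\Phi$. Under $P_x$ the path is $e^{-tA}x$ plus a process that does not depend on $x$. The spatial derivatives of $\Phi$ are therefore sums of cumulants of bounded random variables, and are bounded for fixed $K$ and $T$. We have
$$\partial_t\Phi+\Delta\Phi-|\nabla\Phi|^2-B\cdot\nabla\Phi+c_K=0,\qquad\Phi(T,\cdot)=0.$$
Under $\mu_x$ the coordinate process satisfies $dX=-(B+2\nabla\Phi)\,dt+\sqrt2\,d\beta$. The derivative of this flow in a direction $z\in\R^n$ is the solution of
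$$\dot\xi=-\big(A+S(t,X_t)\big)\xi,\qquad\xi(0)=z .$$
We regard $\xi$ as an adapted functional of the path $X$. Set
$$m(t)=\E|\xi|^2,\qquad q(t)=\E\langle S\xi,\xi\rangle,\qquad I(t)=\E\big[|S\xi|^2+2\nabla^2c_K(\xi,\xi)\big].$$

\begin{lem}\label{ric}
We have $q(t)=\int_t^TI$. Moreover $S\ge0$ and $|\xi(t)|\le e^{\|A\|t}|z|$.
\end{lem}

\begin{proof}
Differentiating the equation for $\Phi$ twice gives
$$\big(\partial_t+\Delta-(B+2\nabla\Phi)\cdot\nabla\big)S=S^2+A^{\mathsf T}S+SA-2\nabla^2c_K .$$
It\^o's formula then gives $q'=-I$, and $q(T)=0$. In particular $S(0,x)\ge0$. Since $T$ and $x$ are arbitrary in this computation, $S\ge0$ everywhere. The bound on $\xi$ follows from its equation.
\end{proof}

\subsection{The one-particle estimate}

The next proposition is the main step.

\begin{prop}\label{key}
There is a constant $C$, independent of $K$, $T$, $x$ and $z$, such that for all $T\ge2\tau$ and $x,z\in\R^n$,
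$$|z|^2\le\frac1{2\tau\sigma^2}\int_0^{2\tau}I+C\rho|z|^2,$$
where $\rho=\mu_x\big(X_t\notin\bar\Omega\text{ for some }t\in[0,2\tau]\big)$.
\end{prop}

The constant $C$ may depend on $N$ and on the coefficients. This is harmless, since \eqref{exit} will remove the last term.

\begin{proof}
Let $|z|=1$. We identify $\R^{n_j}$ with a subspace of $\R^n$, and write $\|\cdot\|$ also for the norm of $L^2(0,2\tau)$. The value of $C$ may change from line to line.

\smallskip
\emph{Step 1: decomposition of $\xi$.} Write $\xi=g+w$, where $g(t)=e^{-tA}z$. Let $y=g(\tau)$, so that $|y|^2\ge e^{-1/2}$. We have $w(0)=0$ and $\dot w=-Aw-S\xi$. Since $\|Aw\|\le2\tau\|A\|\,\|\dot w\|\le\frac12\|\dot w\|$, it follows that $\|\dot w\|\le2\|S\xi\|$. Define
$$a_j=\E\int_0^{2\tau}\big(|\dot w_j|^2+\nabla^2U_j(\xi_j,\xi_j)\big).$$
Because $W$ is convex,
\begin{equation}\label{suma}
\sum_ja_j\le4\int_0^{2\tau}I .
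\end{equation}
We will bound each $a_j$ from below.

\smallskip
\emph{Step 2: the shift.} Let $Q=2\omega+1/\tau$ and $s=|t-\tau|$, and put
$$\eta(t)=e^{-2\omega s}(1-s/\tau)_+ .$$
Then $\eta\le e^{-Qs}$ and $|\dot\eta|\le3Qe^{-Qs}$. Also
$$\int\big(\tfrac12\dot\eta^2+2\omega^2\eta^2\big)=\tfrac12\int(|\dot\eta|-2\omega\eta)^2+2\omega\int\eta|\dot\eta|\le Q .$$
We shift the $j$-th particle by $\zeta=\eta\xi_j$, and need to estimate
$$[\zeta]^2=\int\big(\tfrac12|\dot\zeta+A\zeta|^2+2\omega^2|\zeta|^2\big).$$
Split both entries into three parts:
\begin{align*}
\zeta&=\eta y_j+\eta(g_j-y_j)+\eta w_j,\\
\dot\zeta+A\zeta&=\dot\eta y_j+\big(\dot\eta(g_j-y_j)+\eta\dot g_j+\eta Ag_j\big)+\big(\dot\eta w_j+\eta\dot w_j+\eta Aw_j\big).
\end{align*}
We apply the triangle inequality. The first parts contribute at most $\sqrt Q|y_j|$ to $[\zeta]$.

Call the contribution of the second parts $\varepsilon_j$; it is not random. Both $|\dot g|$ and $(\sum_j|Ag_j|^2)^{1/2}$ are at most $e^{1/4}\|A\||y|$, and $|g-y|$ is at most $s$ times this quantity. Using $2\omega\le Q$,
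\begin{equation}\label{eps}
\sum_j\varepsilon_j^2\le\frac{e^{1/2}\|A\|^2|y|^2}Q\int_0^\infty\big((3u+2)^2+u^2\big)e^{-2u}\,du\le\frac{16\|A\|^2|y|^2}Q .
\end{equation}

For the third parts, use $\sup|w_j|\le\sqrt{2\tau}\,\|\dot w_j\|$ and $Q\tau\ge1$. They contribute at most
$$\big(\sqrt{2Q\tau}+\tfrac1{\sqrt2}+\sqrt2\|A\|\tau\big)\|\dot w_j\|\le\tfrac52\sqrt{Q\tau}\,\|\dot w_j\| .$$

For $y_j\ne0$ define $Q_j\ge Q$ by $\sqrt{Q_j}=\sqrt Q+\varepsilon_j/|y_j|$. We have shown that, on every path,
\begin{equation}\label{zeta}
[\zeta]\le\sqrt{Q_j}\,\big(|y_j|+\tfrac52\sqrt\tau\,\|\dot w_j\|\big).
\end{equation}
By \eqref{eps} and $\|A\|\le Q/4$,
\begin{equation}\label{Qj}
\sum_{y_j\ne0}Q_j|y_j|^2\le\Big(\sqrt Q+\frac{4\|A\|}{\sqrt Q}\Big)^2|y|^2\le(Q+12\|A\|)|y|^2 .
\end{equation}

\smallskip
\emph{Step 3: the tilt.} Fix a smooth function $\theta:\R\to[-R,R]$, with bounded derivatives, equal to the identity on $[-\frac D2,\frac D2]$. Fix $j$ with $y_j\ne0$, and let $\hat y=y_j/|y_j|$. The projection of $\bar\Omega_j$ in the direction $\hat y$ is an interval of length at most $D$; let $k$ be its midpoint. Put
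$$F=\pm\theta\big(\langle\hat y,X_j(\tau)\rangle-k\big),\qquad H_h=\int_0^Tc_K(X)-\int_0^{2\tau}G_j(X)-hF\quad(h\ge0).$$
Let $\nu_h$ be the probability measure proportional to $e^{-H_h}P_x$. Choose the sign so that $\E_{\nu_0}F\ge0$.

The function $\varphi(h)=\log\E_{\nu_0}e^{hF}$ satisfies $0\le\varphi'\le R$ and $\varphi''=\Var_{\nu_h}F$. Since $0\le G_j\le M$ and $F\le R$,
\begin{equation}\label{ratio}
\frac{d\nu_h}{d\mu_x}\le r(h):=\exp\big(2\tau M+hR-\varphi(h)\big).
\end{equation}

On paths that stay in $\bar\Omega$ during $[0,2\tau]$ we have
$$F'(X)\zeta=\pm\big(|y_j|+\langle\hat y,w_j(\tau)\rangle\big),$$
and, by \eqref{smooth},
$$H_h''(X)(\zeta,\zeta)\le\int_0^{2\tau}\big(2\omega^2|\zeta|^2+\nabla^2U_j(\xi_j,\xi_j)\big).$$
On the remaining paths these relations hold up to errors $C$ and $C(1+h)$, respectively. These errors do not depend on $K$, because $|\xi|\le e^{1/2}$ and the term containing $U_j$ has been retained.

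We now take $\nu_h$-expectations, using \eqref{zeta}, \eqref{ratio}, and the inequalities of Cauchy--Schwarz and Minkowski. With $\mathcal Q$ as in Lemma \ref{CR},
\begin{align*}
|\E_{\nu_h}F'(X)\zeta|&\ge|y_j|-\sqrt{r\tau a_j}-C\sqrt{r\rho},\\
\sqrt{\mathcal Q}&\le\sqrt{Q_j}\,\big(|y_j|+\tfrac52\sqrt{r\tau a_j}\big)+C\sqrt{(1+h)r\rho}.
\end{align*}
For $h\le8RQ_j$ we have $1+h\le CQ_j$. Put
$$p(h)=\frac{\sqrt{r(h)}\,\big(\sqrt{\tau a_j}+C\sqrt\rho\big)}{|y_j|},$$
with $C$ large enough. Whenever $h\le8RQ_j$ and $p\le\frac18$, Lemma \ref{CR} gives
$$Q_j\varphi''\ge\Big(\frac{1-p}{1+\frac52p}\Big)^2\ge1-7p .$$
Lemma \ref{ode} now yields $p(0)\ge\frac1{20}e^{-Q_jR^2/4}$. Squaring,
\begin{equation}\label{one}
2\tau a_j+C\rho\ge\tfrac1{400}|y_j|^2\exp\big(-2\tau M-\tfrac12Q_jR^2\big).
\end{equation}

\smallskip
\emph{Step 4: summation.} Sum \eqref{one} over $j$, and apply Jensen's inequality with weights $|y_j|^2/|y|^2$. By \eqref{suma} and \eqref{Qj},
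$$8\tau\int_0^{2\tau}I+C\rho\ge\frac{e^{-1/2}}{400}\exp\big(-2\tau M-\tfrac12(Q+12\|A\|)R^2\big).$$
By \eqref{const},
$$2\tau M+\tfrac12(Q+12\|A\|)R^2\le2+\omega R^2+2R\sqrt M+8\|A\|R^2 .$$
Since $400e^{5/2}<70^2$ and $R^2\ge4\tau$, we conclude that
$$8\tau\int_0^{2\tau}I+C\rho\ge R^4\sigma^2\ge16\tau^2\sigma^2 .$$
This is the assertion.
\end{proof}

\subsection{Decay of the Jacobi field}

Let $T'=T-2\tau$. We write $o(1)$ for a quantity that tends to zero as $K\to\infty$ with $T$ fixed. The convergence is uniform in $t$, for $x$ in compact subsets of $\Omega$ and for bounded $z$.

\begin{prop}\label{decay}
There is a constant $C_0$, depending only on $\sigma$ and $\tau$, such that
$$\int_0^{T'}q\le\frac{q(0)}\sigma+o(1),\qquad m(t)\le C_0e^{-\sigma t}q(0)+o(1)\quad(\tau\le t\le T').$$
\end{prop}

\begin{proof}
Given the path up to time $t\le T'$, its future has the law $\mu_{X_t}$ with horizon $T-t$. Apply Proposition \ref{key} with $z=\xi(t)$ and take expectations. By \eqref{exit} and Lemma \ref{ric},
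\begin{equation}\label{window}
m(t)\le\frac{q(t)-q(t+2\tau)}{2\tau\sigma^2}+o(1).
\end{equation}
As $q$ is nonnegative and nonincreasing, integration gives
$$\int_t^{T'}m\le\sigma^{-2}q(t)+o(1).$$
On the other hand,
$$q\le\E\big[|S\xi|\,|\xi|\big]\le\frac I{2\sigma}+\frac{\sigma m}2 .$$
Hence $J(t)=\int_t^{T'}q$ satisfies
$$J\le\frac q\sigma+o(1)=-\frac{J'}\sigma+o(1).$$
This proves the first claim, and shows that $J(t)\le\sigma^{-1}e^{-\sigma t}q(0)+o(1)$. The second claim follows from \eqref{window} and the inequality $\tau q(t)\le J(t-\tau)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Fix $x,y\in\Omega$ and $f\in C_c^\infty(\Omega)$, and put $z=y-x$. Choose $\ell>0$ so that $x-\ell z$ and $y+\ell z$ lie in $\Omega$. Since $\Phi(0,\cdot)$ is convex,
\begin{align*}
\int_0^1\langle S(0,x+sz)z,z\rangle\,ds&=2\langle\nabla\Phi(0,y)-\nabla\Phi(0,x),z\rangle\\
&\le\frac2\ell\log\frac{v_K(T,x)\,v_K(T,y)}{v_K(T,x-\ell z)\,v_K(T,y+\ell z)}=:Z_{K,T}.
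\end{align*}
The derivative of $\E f(X_t)$ with respect to the starting point, in the direction $z$, is $\E\langle\nabla f(X_t),\xi(t)\rangle$. Integrating along the segment and using Proposition \ref{decay}, we get for $\tau\le t\le T'$
$$\big|\E_{\mu_y}f(X_t)-\E_{\mu_x}f(X_t)\big|^2\le\|\nabla f\|_\infty^2\big(C_0e^{-\sigma t}Z_{K,T}+o(1)\big).$$

Let $K\to\infty$, and then $T\to\infty$. The function $e^{\lambda_0T}v(T,\cdot)$ converges uniformly to a positive multiple of $u_0$. So $Z_{K,T}$ has a finite limit, and
$$\E_{\mu_x}f(X_t)\longrightarrow\frac{e^{tL}\big(f\,v(T-t,\cdot)\big)(x)}{v(T,x)}\longrightarrow\frac{e^{\lambda_0t}e^{tL}(fu_0)(x)}{u_0(x)}.$$
Define a bounded functional on $C_0(\Omega)$ by
$$\delta_{xy}(u)=\frac{u(y)}{u_0(y)}-\frac{u(x)}{u_0(x)}.$$
We have proved that
$$\delta_{xy}\big(e^{tL}(fu_0)\big)=O\big(e^{-(\lambda_0+\sigma/2)t}\big)\qquad(t\to\infty).$$
Taking Laplace transforms, we see that the meromorphic function
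$$\lambda\mapsto\delta_{xy}\big((-L-\lambda)^{-1}(fu_0)\big)$$
has no pole in the half-plane $\Real\lambda<\lambda_0+\sigma/2$.

Let $\lambda$ be an eigenvalue in this half-plane. The leading Laurent coefficient of the resolvent at $\lambda$ is a nonzero bounded operator with range in $\ker(L+\lambda)$. The functions $fu_0$ span a dense subspace of $C_0(\Omega)$, so this operator sends one of them to an eigenfunction $u\ne0$. The absence of a pole gives $\delta_{xy}(u)=0$ for all $x$ and $y$. Thus $u$ is a multiple of $u_0$, and $\lambda=\lambda_0$. Letting $R\downarrow D/2$ proves the gap estimate.

Now let $A=0$. Then $m'=-2q$, and Proposition \ref{decay} gives
$$|z|^2=m(T')+2\int_0^{T'}q\le\Big(\frac2\sigma+C_0e^{-\sigma T'}\Big)q(0)+o(1).$$
Here $q(0)$ is the Hessian of $-\log v_K(T,\cdot)^2$ at $x$, evaluated on $(z,z)$. Concavity is preserved by pointwise limits. Letting $K\to\infty$, then $T\to\infty$, and then $R\downarrow D/2$, we find that $\log u_0^2+\frac\gamma2|x|^2$ is concave. \qed

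\section{\bf Special case: harmonic attraction}

\begin{proof}[Proof of Theorem \ref{sharp}]
The function $W$ is convex, and $\partial_j^2W=2\omega^2(1-\frac1N)$. In this proof put $R=D/2$, $\kappa=\omega R^2\ge11$ and $\ell=R/\kappa$. Write $x=s\mathbf 1+y$, where $\mathbf 1=(1,\dots,1)$, $s=\bar x$ and $y\perp\mathbf 1$. Then
$$-\Delta+W=-\frac1N\partial_s^2+\big(-\Delta_y+\omega^2|y|^2\big).$$
The second summand is a harmonic oscillator in $N-1$ variables, so $\lambda_0\ge(N-1)\omega$.

The cube contains the product $\{|s|<\ell\}\times\{|y|_\infty<R-\ell\}$. By domain monotonicity,
$$\lambda_1\le\frac{\pi^2}{N\ell^2}+\lambda',$$
where $\lambda'$ is the lowest Dirichlet eigenvalue of the oscillator on the second factor. To estimate $\lambda'$, use the test function $\chi e^{-\omega|y|^2/2}$ with
$$\chi=\min\big\{1,(R-\ell-|y|_\infty)_+/\ell\big\}.$$
Under the probability measure on $\mathbf 1^\perp$ proportional to $e^{-\omega|y|^2}$, each $y_j$ is a centered Gaussian of variance at most $1/(2\omega)$. The set $\{\chi<1\}$ therefore has probability
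$$p\le Ne^{-\omega(R-2\ell)^2}\le2e^{4-\kappa/2}\le\tfrac12 .$$
Since $|\nabla\chi|\le1/\ell$, the ground state transformation gives
$$\lambda'\le(N-1)\omega+\frac p{\ell^2(1-p)}.$$
Therefore
$$\lambda_1-\lambda_0\le(\pi^2+4e^4)\,\ell^{-2}e^{-\kappa/2}\le60\,\omega^2D^2e^{-\omega D^2/8}.\qedhere$$
\end{proof}

The same example shows that the other two terms in the exponent of $\gamma$ have the right order.

Moving one particle changes $W$ by at most $M=\omega^2D^2$. So the gap in Corollary \ref{cor} can be as small as $60Me^{-D\sqrt M/8}$.

The operator $\Delta-2\omega y\cdot\nabla$ is conjugate to $\Delta-W+(N-1)\omega$, and it has $c=0$ and $\|A\|=2\omega$. Its gap is at most $15\|A\|^2D^2e^{-\|A\|D^2/16}$.

\section{\bf General remarks}

Corollary \ref{cor} applies to every sum $W=\sum_\Lambda W_\Lambda$ in which $W_\Lambda$ is a continuous convex function of the particles in the set $\Lambda$. One takes $M=\max_j\sum_{\Lambda\ni j}\operatorname{osc}W_\Lambda$. Thus a quantum lattice field with values in a convex body has a volume-independent gap at every coupling strength, as long as its interaction is convex and summable. The same holds for particles in a convex container with a convex mean-field interaction. When $B=0$, the second part of Theorem \ref{main} and the Bakry--\'Emery criterion [BE] also give a logarithmic Sobolev inequality for $u_0^2\,dx$, with constant independent of $N$.

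Any drift with constant curl has the form $B=Ax+\nabla\phi$. Conjugation by $e^{\phi/2}$ removes the gradient part and replaces $c$ by
$$c-\tfrac12\Delta\phi+\tfrac14|\nabla\phi|^2+\tfrac12Ax\cdot\nabla\phi .$$
Theorem \ref{main} applies whenever this function satisfies the hypotheses placed on $c$. For $A=0$ it is the function used to define $\phi$-convexity in [W]. Drifts with variable curl are not covered, since they destroy the sign in Lemma \ref{ric}.

The factor $\frac1{35}$ is not sharp: without interaction or drift, [AC] gives $3\pi^2$. We have not determined the optimal prefactor, or the optimal coefficients of $D\sqrt M$ and $\|A\|D^2$.

\end{document}
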